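\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\cC{\mathcal C}
\newcommand\cS{\mathcal S}
\newcommand\fm{\mathfrak m}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Vanishing pressure limit]{Vanishing pressure limit for 1D gas dynamics through collisions of delta shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether sticky particle dynamics arises from the isentropic Euler equations as the pressure tends to zero. The adiabatic exponent is $3$, the data are large and periodic, and all bounded entropy solutions are admitted. For a dense class of smooth data, described by a geometric condition on the delta shocks, we prove convergence on any prescribed time interval, through any number of collisions. For generic continuous data, in the sense of Baire, the sticky solution is a vanishing pressure limit for all time along a subsequence. The proof rests on two rigidity theorems for slabs of gas that move under constant external pressure without dissipation. It also bounds the thickness of a delta shock.
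\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the derivation of pressureless gas dynamics
\begin{equation}\label{pgd}
\rho_t+(\rho u)_x=0,\qquad(\rho u)_t+(\rho u^2)_x=0
\end{equation}
from the isentropic Euler equations
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad(\rho u)_t+(\rho u^2+p)_x=0,\qquad p=\tfrac13\e^2\rho^3,
\end{equation}
as $\e\to0$. The exponent $\gamma=3$ is that of a monatomic gas on the line. Both systems receive the same data $(\rho_0,u_0)$, continuous and of period one, with $\rho_0>0$.

System \eqref{pgd} by itself is well understood \cite{BG,ERS,HW,HK,WHD}, and Neumann, Oberguggenberger, Sahoo and Sen \cite{NOSS} have carried the method of generalized potentials over to inflow boundaries. With
\begin{equation}\label{F}
F(y,x,t)=\int_0^y\big(y'+tu_0(y')-x\big)\rho_0(y')\,dy',\qquad\bar\mu(x,t)=\min_yF(y,x,t),
\end{equation}
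the \emph{sticky solution} is given by $(\bar\rho,\bar\rho\bar u,\bar\rho\bar u^2)=(-\bar\mu_{xx},\bar\mu_{xt},-\bar\mu_{tt})$. In these constructions stickiness is a postulate. System \eqref{pgd} and the energy inequality also allow two point masses to rebound, cf.\ \cite{Bou}.

The usual justification of the postulate is the vanishing pressure limit. It has been carried out for regular solutions \cite{GJ} and for the Riemann problem \cite{CL,KB,Li}. For the interaction of two delta shocks there is numerical evidence \cite{DN}. We know of no earlier proof that follows general entropy solutions through such an interaction. The difficulty is that each delta shock is a thin layer of compressed gas. The outcome of a collision depends on the inner state of the two layers, which is invisible in the limit and which each collision disturbs.

Let us specify the solution concept. Put
\[
c=\e\rho,\qquad z=u-c,\qquad w=u+c,\qquad f(x,t,v)=\tfrac1{2\e}\mathbf 1_{\{z<v<w\}}.
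\]
An \emph{entropy solution} of \eqref{euler} is a bounded periodic pair $(\rho,u)$, $\rho\ge0$, such that
\begin{equation}\label{kin}
f_t+vf_x=-\partial_v^2\fm
\end{equation}
for a locally finite measure $\fm\ge0$, with the initial data included in the weak formulation. Equivalently, all convex weak entropy inequalities hold. Such solutions exist for all bounded data \cite{LPS,LPT}. We assume no bound on their variation, no uniqueness, and no absence of vacuum.

We call $C^\infty$ data \emph{regular} on $[0,T]$ if at each $(x,t)$ with $t\le T$ one of the following holds.
\begin{itemize}
\item $F(\cdot,x,t)$ has at most three minimizers, and $1+tu_0'>0$ at each of them.
\item It has a single minimizer, at which $1+tu_0'=u_0''=0<u_0'''$.
\end{itemize}
Regular data are open and dense in $C^\infty$. Their sticky solution has finitely many smooth \emph{arcs} $x=\xi(t)$ per period, the delta shocks, on which there are two minimizers. An arc starts at a \emph{birth} (the second case above) or at a \emph{collision} of two arcs (three minimizers). If $M$ is its mass and $(\bar\rho_\pm,\bar u_\pm)$ are the states on its two sides, then $\bar u_->\dot\xi>\bar u_+$ and
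\begin{equation}\label{newton}
M\ddot\xi=P_--P_+,\qquad P_\pm=\bar\rho_\pm(\bar u_\pm-\dot\xi)^2 .
\end{equation}
Regular data are \emph{balanced} on $[0,T]$ if every arc that joins two collisions in $[0,T]$ has a point, possibly an endpoint, where $\ddot\xi=0$. Arcs that start at a birth are subject to no condition.

We will prove the following (Theorems \ref{main} and \ref{generic}). \emph{For data balanced on $[0,T]$, all entropy solutions of \eqref{euler} converge on $[0,T]$ to the sticky solution, and the delta shocks have thickness $O(\e^{2/3})$. For each $T$, balanced data are dense in the uniform norm. For a residual set of continuous data there is a sequence $\e_k\to0$ along which all entropy solutions converge to the sticky solution for all time.}

Two restrictions remain. We treat only $\gamma=3$, and we do not know whether the balance condition is necessary. It enters because an accelerated layer can carry sound waves that never break, see Section \ref{examples}.

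Several tools are borrowed. The trace lemma is due to Golding \cite{Gol}, following Vasseur \cite{Vas}, and Lemma \ref{dg} is a variant of Golding's De Giorgi estimate. We use the interaction identity of Bony and Varadhan \cite{Bony,GP}, and relative entropy \cite{Daf} with moving boundaries in the spirit of \cite{LV}. Liouville theorems for solutions without dissipation, in a different setting, appear in \cite{Tal}.

Section \ref{fronts} constructs curves that enclose a layer, and Section \ref{layers} estimates its enthalpy. Section \ref{slabs} contains the two rigidity theorems. Section \ref{collisions} uses them to show that layers relax and then merge without rebound. The convergence theorems are proved in Section \ref{convergence}, and Section \ref{examples} gives explicit slabs.

\section{Construction of fronts}\label{fronts}
Constants $C,c_0>0$ do not depend on $\e\le1$ or on the entropy solution. Differential inequalities are meant in distributions, and functions of bounded variation in time are taken right continuous.

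The moments of $f$ of order $0,1,2$ are $\rho$, $\rho u$, $\rho u^2+p$. By the maximum principle, $f=0$ for $|v|>V_0=\max(|u_0|+\rho_0)$. The averaging lemma \cite{PS} says that bounded solutions of \eqref{kin} with locally bounded $\fm$ have velocity averages that are precompact in $L^1_{\rm loc}$. Indicator functions of intervals that solve \eqref{kin} with such bounds are therefore precompact in $L^1_{\rm loc}$.

Define potentials, vanishing at the origin, by
\[
m_x=\rho,\quad q_x=-m_t=\rho u,\quad q_t=-(\rho u^2+p),\quad\mu_x=-m,\quad\mu_t=q.
\]
Then $\mu$ is concave in $(x,t)$, and its tangent plane at $(y,0)$ is $F(y,\cdot,\cdot)$. Thus
\begin{equation}\label{below}
\mu(x,t)\le F(y,x,t)\qquad\text{for all }y.
\end{equation}

Let $Z_i=(\eta_i,Q_i)$ be smooth compactly supported fields, $S_i=\partial_t\eta_i+\partial_xQ_i$, and $Z_1\wedge Z_2=Q_1\eta_2-\eta_1Q_2$. Differentiating $\iint_{x<y}\eta_1(x)\eta_2(y)$ in time gives
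\begin{equation}\label{bony}
\iint Z_1\wedge Z_2=\int dt\iint_{x<y}\big(S_1(x)\eta_2(y)+\eta_1(x)S_2(y)\big).
\end{equation}
By mollification, bounded fields whose divergences are measures satisfy
\begin{equation}\label{bony2}
\Big|\iint Z_1\wedge Z_2\Big|\le\|S_1\|\,\|\eta_2\|_{L^\infty_tL^1_x}+\|S_2\|\,\|\eta_1\|_{L^\infty_tL^1_x}.
\end{equation}
If $\eta_i\ge0$, the norms of $S_i$ and $\eta_i$ are at most twice the mass of the positive part of $S_i$. For $Z_g=\int g(v)(1,v)f\,dv$ we have
\[
Z_{g_1}\wedge Z_{g_2}=\iint(v-v')g_1(v)g_2(v')f(v)f(v')\,dv\,dv'.
\]
In particular $Z_v\wedge Z_1=\rho p=c^4/(3\e^2)$, and for $g=(\pm(v-k))_+$
\begin{equation}\label{wedge}
\pm Z_{g^2}\wedge Z_g=\tfrac12\iint(v-v')^2g(v)g(v')f(v)f(v')\,dv\,dv'.
\end{equation}

\begin{lem}\label{trace}
Let $x=h(t)$ be Lipschitz. For almost every $t$, the blow-ups of $f$ at $(h(t),t)$ converge in $L^1_{\rm loc}$ to constant states $f^l$, $f^r$ on the two sides of the tangent. The fluxes through the two sides of the curve are $(v-\dot h)f^{l}$ and $(v-\dot h)f^{r}$.
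\end{lem}
\begin{proof}
We recall the argument of \cite{Gol,Vas}. By \eqref{kin} there are bounded weak normal traces $b^{l,r}(t,v)$. Almost every $t$ is a Lebesgue point of these and of $\dot h$, at which the mass of $\fm$ off the curve in a disc of radius $r$ is $o(r)$. Any blow-up limit there solves $f_t+vf_x=0$ on both sides with constant normal traces, so it equals $b^{l,r}/(v-\dot h)$. The convergence is strong by compactness.
\end{proof}

\begin{lem}\label{dg}
Suppose the blow-ups at a point converge to a single constant state with $z_*<w_*$. Then for each $\vartheta>0$ we have $f=0$ for $v<z_*-2\vartheta$ near that point.
\end{lem}
\begin{proof}
Here $\e$ is fixed. The blow-ups of $(m,q)$ converge uniformly to a linear map, which is invertible since $\rho_*p_*>0$. Hence, for a small disc $B$ about the origin, functions of $(m,q)$ supported in $B$ have compact support in the unit disc of the rescaled $(x,t)$-plane. Let $B_n=\frac12(1+2^{-n})B$, let $\phi_n(m,q)$ cut off between $B_{n+1}$ and $B_n$, and put
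\[
k_n=z_*-2\vartheta+2^{-n}\vartheta,\qquad A_n=\iint\rho p\,\mathbf 1_{\{z<k_n,\ (m,q)\in B_n\}}.
\]
For $g=(k_n-v)_+$ or its square, and $\nabla=(\partial_t,\partial_x)$, the quantities
\[
Z_g\cdot\nabla m=\rho\int(v-u)gf\,dv,\qquad Z_g\cdot\nabla q=u\,Z_g\cdot\nabla m-p\int gf\,dv
\]
are bounded by $C\rho p\mathbf 1_{\{z<k_n\}}$. Since $g$ is convex, the positive part of $\operatorname{div}(\phi_nZ_g)$ has mass at most $C2^nA_n$. On $\{z<k_{n+1}\}$ the right side of \eqref{wedge} is at least $C^{-n-1}\rho p$. So \eqref{bony2} gives $A_{n+1}\le C^{n+1}A_n^2$. Along the blow-up $A_0\to0$. Hence $A_n\to0$ at a sufficiently small scale.
\end{proof}

\begin{lem}\label{front}
Let $k(x,t)$ be bounded and Lipschitz. From any point there issues a Lipschitz curve $h$ such that, for almost all $t$:
\begin{enumerate}
\item $\dot h\le k$, and $f^l=0$ for $v<\dot h$;
\item if $f^l=f^r\ne0$, then $\dot h=\min(z^l,k)$.
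\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda(x,t)$ be the minimum of $k(x,t)$ and of all $v$ with $(x,t,v)\in\operatorname{supp}f$. This function is bounded and lower semicontinuous, so it is a strictly increasing limit of Lipschitz functions $\lambda_n$. The solutions of $\dot h_n=\lambda_n(h_n,t)$ from the given point increase strictly to a curve $h$ with $\lambda\le\dot h\le k$.

For $g\ge0$ the flux of $Z_g$ through $h_n$ is nonnegative. The region between $h_n$ and $h$ shrinks to the empty set and $\operatorname{div}Z_g$ is a measure, so these fluxes converge to $\int g(v)(v-\dot h)f^l\,dv$. This proves (1). In case (2), Lemma \ref{dg} gives $\lambda\ge\min(z^l,k)$.
\end{proof}
We call $h$ a \emph{left front with cap $k$}. Right fronts are defined by reflection.

\begin{lem}\label{flux}
Suppose that on a left front $\rho^l>0$, and that $f^r\ne f^l$ or $\dot h=z^l$. Put $j=\rho^l(u^l-\dot h)$ and $\Pi=j^2/\rho^l+p^l$. Then
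\[
(v-\dot h)f^r=j\,\delta_{\dot h}-\partial_v\pi,\qquad\pi\ge0,\qquad\int\pi\,dv=\Pi,
\]
\[
0\le\int(v-\dot h)\pi\,dv\le\tfrac12j\big((3\e\Pi)^{2/3}+(\e^2\rho^lj)^{2/3}\big).
\]
\end{lem}
\begin{proof}
The Rankine--Hugoniot conditions read $\rho^r(u^r-\dot h)=j$ and $j^2/\rho^r+p^r=\Pi$. In both cases they give
\[
3j^2=\e^2\rho^l\rho^r\big((\rho^l)^2+\rho^l\rho^r+(\rho^r)^2\big).
\]
Since $j\ge\e(\rho^l)^2$, it follows that $\rho^r\ge\rho^l$ and $(j/\rho^r)^3\le\e^2\rho^lj$. Also $(c^r)^3\le3\e\Pi$. Define $\pi(v)$ by integrating $|v'-\dot h|f^r(v')$ from $v$ to infinity, away from $\dot h$. Its mass is $\int(v-\dot h)^2f^r=\Pi$. Its first moment about $\dot h$ is $\frac12\int(v-\dot h)^3f^r=\frac12j((j/\rho^r)^2+(c^r)^2)$.
\end{proof}

For a comparison state $\tilde f=\frac1{2\e}\mathbf 1_{\{\tilde z<v<\tilde w\}}$, the relative entropy and its flux are
\begin{equation}\label{rel}
(\eta,Q)=\tfrac12\int(1,v)(v-\tilde z)(v-\tilde w)(f-\tilde f)\,dv.
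\end{equation}
The integrand of $\eta$ is nonnegative. Hence no relative entropy passes to the left through a left front with cap $k\le\tilde z$.

In a classical solution, $\tilde z$ and $\tilde w$ solve the Burgers equation, and \eqref{kin} gives $\eta_t+Q_x\le-(\tilde z_x+\tilde w_x)\eta$. Gronwall's inequality yields the following lemma.

\begin{lem}\label{classical}
An entropy solution agrees with a classical solution in a region if they agree at its base, provided its lateral boundary consists of left fronts with cap $\tilde z$ on the right, right fronts with cap $\tilde w$ on the left, and lines that move into the region with speed $V_0$.
\end{lem}

\section{Enthalpy of a layer}\label{layers}
Let the data be regular and fix an arc $\xi$, extended smoothly a little beyond any collision. Near the arc, the two local minima of $F$ define potentials $F_\pm$ and streams $(\bar\rho_\pm,\bar u_\pm)$. We regard
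\[
a_\pm=\bar u_\pm-\dot\xi,\qquad P_\pm=\bar\rho_\pm a_\pm^2
\]
as functions of $t$ and $X=x-\xi(t)$, for $|X|$ small. Outside integrals and suprema in $X$ they are evaluated at $X=0$, unless stated otherwise. Constants are uniform on compact parts of the arc that exclude a birth.

Solving the Burgers equation with data $u_0\pm\e\rho_0$ by characteristics gives a classical solution of \eqref{euler} close to each stream. It is smooth and even in $\e$. So it differs from the stream by $O(\e^2)$, and the same holds for the potentials.

\begin{definition}
A \emph{layer} is the region between a left front $h_-$ and a right front $h_+$ near the arc, such that the outer traces and the potentials on $h_\pm$ are those of the two classical solutions. The caps are $z$ of the left and $w$ of the right classical solution. With $X_\pm=h_\pm-\xi$, the \emph{enthalpy} of the layer is $H=K+\Lambda$, where
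\[
K=\tfrac12\int_{h_-}^{h_+}\!\!\int(v-\dot\xi)^2f\,dv\,dx,\qquad\Lambda=\int_{X_-}^0P_-\,dX+\int_0^{X_+}P_+\,dX.
\]
\end{definition}
Put $s_\pm=\dot X_\pm$ and $L=|X_-|+|X_+|$. Let $D$ be the time marginal of $\fm$ in the open layer, and
\[
\kappa(t)=\max_\pm\sup_{\pm X\ge0}\big(\partial_t\log P_\pm+|\ddot\xi/a_\pm|\big)_+ .
\]

\begin{lem}\label{enthalpy}
In a layer, $X_-\le C\e^2$, $X_+\ge-C\e^2$, $L+\e^{2/3}\le CH$, and
\begin{equation}\label{H}
\dot H\le-D-c_0(s_-^2+s_+^2)+\kappa H+C\e^{2/3}.
\end{equation}
\end{lem}
\begin{proof}
On $h_-$ we have $F_-+O(\e^2)=\mu\le F_+$ by \eqref{below}. Since $\partial_x(F_--F_+)>0$, this bounds $X_-$, and $X_+$ is treated in the same way. The layer therefore has mass at least $M/2$. Hence $K\ge\frac12\int p\ge c_0\e^2L^{-2}$ and $\Lambda\ge c_0L-C\e^2$, which gives the lower bound for $H$.

On $h_-$, omitting the subscript, $s\le a+O(\e^2)$, $j=\bar\rho(a-s)+O(\e^2)$ and $\Pi=\bar\rho(a-s)^2+O(\e^2)$. By Lemma \ref{flux}, the inflow of $K$ is $\frac12js^2+\Pi s+\int(v-\dot h)\pi$. The last term is $O(\e^{2/3})$, and
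\begin{equation}\label{cubic}
\tfrac12(a-s)s^2+(a-s)^2s=a^2s-\tfrac12(3a-s)s^2\le a^2s-as^2\qquad(s\le a).
\end{equation}
The term $\bar\rho a^2s$ cancels the boundary term of $\dot\Lambda$. The front $h_+$ is symmetric.

The remaining terms of $\dot H$ are $-D$, $\int\partial_tP_\pm\,dX$ and $-\ddot\xi\int\rho(u-\dot\xi)\,dx$. The last integral is the increment of $q-\dot\xi m$ across the layer. For the sticky solution this quantity does not jump at the arc. So the integral equals $\int_{X_-}^0\bar\rho_-a_-+\int_0^{X_+}\bar\rho_+a_++O(\e^2)$, and \eqref{H} follows.
\end{proof}

Put $\kappa_1=\max_\pm(|\dot P_\pm|+|\ddot\xi\bar\rho_\pm a_\pm|)$.

\begin{lem}\label{birth}
Suppose the arc is born at time $t_0$. In a small neighborhood of the birth, $P_\pm$ is bounded above and away from zero on $\pm X\ge0$, and $(t-t_0)\kappa\le\frac12$. Moreover, $M=O(\sqrt{t-t_0})$ and $(t-t_0)\kappa_1\to0$ as $t\searrow t_0$.
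\end{lem}
\begin{proof}
After a translation and a Galilean transformation, $t_0u_0(y)=-y+\beta y^3+O(y^4)$ with $\beta>0$. Put $\theta=(t-t_0)/t_0$. The minimizers on the arc are $y_\pm=\pm(1+o(1))\sqrt{\theta/\beta}$. Thus $M\asymp\sqrt\theta$ and $\dot\xi=o(\sqrt\theta)$.

At a point beside the arc with minimizer $y$, let $\sigma=\theta/(\beta y^2)\le1+o(1)$. Then
\[
J:=1+tu_0'=\beta y^2(3-\sigma+o(1)),\qquad a=-(1+o(1))y/t_0,\qquad P=\rho_0a^2/J.
\]
This bounds $P$ and shows that $P_--P_+\to0$ on the arc. By \eqref{newton}, $\ddot\xi/a=o(1/\theta)$. At fixed $X$ we have $\partial_ty=-a/J$, whence
\[
\partial_t\log P=-\frac{\rho_0'a}{\rho_0J}-\frac{3u_0'}J+\frac{tu_0''a}{J^2}-\frac{2\ddot\xi}a=\frac1{t-t_0}\Big(\frac{3\sigma(1-\sigma)}{(3-\sigma)^2}+o(1)\Big).
\]
The fraction is at most $3/16$. It tends to zero on the arc, where $\sigma\to1$.
\end{proof}

Next we compare the layer with a hydrostatic one. Let $\tilde p(m,t)$ be affine in $m$, with values $P_\pm$ at the two ends of the mass interval of the delta shock. By \eqref{newton}, $\tilde p_m=-\ddot\xi$. Put
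\[
\tilde c=(3\e\tilde p)^{1/3},\qquad\tilde z=\dot\xi-\tilde c,\qquad\tilde w=\dot\xi+\tilde c,\qquad H_0=\tfrac12\int\tilde c^2\,dm,
\]
where the integral is over that mass interval. Thus $H_0\asymp M\e^{2/3}$. With $m=m(x,t)$ inserted, \eqref{rel} becomes
\[
\eta=\tfrac12\rho(u-\dot\xi)^2+\tfrac12p+\tilde p-\tfrac12\rho\tilde c^2=\tfrac12\rho(u-\dot\xi)^2+\tfrac1{6\e}(c-\tilde c)^2(c+2\tilde c).
\]
Using \eqref{kin} and $\tilde p_m=-\ddot\xi$, and writing $\tilde p_t$ for the derivative at fixed $m$, we find
\begin{equation}\label{eta}
\eta_t+Q_x\le\tilde p_t(1-c/\tilde c).
\end{equation}
The inflow of $\eta$ at $h_-$ is that of $K$ minus $\tilde ps_-+\frac12j\tilde c^2$. If $X_-=O(\e^{2/3})$, then Lemma \ref{flux} and \eqref{cubic} bound it by
\begin{equation}\label{inflow}
-2c_0s_-^2+C\e^{2/3}|s_-|+C\e^{4/3}\le-c_0s_-^2+C\e^{4/3}.
\end{equation}
The same holds at $h_+$. Let $E=\int_{h_-}^{h_+}\eta\,dx$.

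\begin{lem}\label{hydro}
If $H=O(\e^{2/3})$ on $[t_1,t_2]$, then $E=H-H_0+O(\e^{4/3})$ there, and
\[
E(t_2)\le\big(E(t_1)+O(\e)\big)\exp\Big(C_1\int_{t_1}^{t_2}\kappa_1\,dt\Big).
\]
The constant $C_1$ depends only on upper and lower bounds for $P_\pm$.
\end{lem}
\begin{proof}
All integrals are over the layer. We have $\int X\rho=[Xm+\mu]_{h_-}^{h_+}=O(L^2+\e^2)$. Hence $\int\tilde p=[X\tilde p]+\ddot\xi\int X\rho=\Lambda+O(\e^{4/3})$, which gives the first claim.

Put $U=u-\dot\xi$ and $\alpha(m,t)=\tilde p_t/(3\tilde p)$. The right side of \eqref{eta} equals
\[
\alpha\big(2\eta-\rho U^2-(p-\tilde p)\big).
\]
Only the last term is not bounded by $\eta$, and we remove it by a virial identity. Let $\psi=\alpha X-\int_{h_-}^x\alpha_mX\rho$. Then
\[
\psi=O(L),\qquad\psi_x=\alpha,\qquad\psi_t+u\psi_x=\alpha U-\int_{h_-}^x\alpha_m\rho U+O(L).
\]
Test the momentum equation with $\psi$, and use $\partial_x\tilde p=-\ddot\xi\rho$. The boundary term at $h_-$ is $\psi(js_-+\Pi-\tilde p)$, so
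\[
\frac d{dt}\int\psi\rho U=\int\alpha(p-\tilde p)+\int\rho U(\psi_t+u\psi_x)+O\big(\e^{2/3}(|s_-|+|s_+|)+\e^{4/3}\big).
\]
On the mass interval, $|\alpha|+M|\alpha_m|\le C_1\kappa_1$. Also $L\int\rho|U|=O(\e)$. Adding \eqref{eta} and \eqref{inflow}, and enlarging $C_1$, we get
\[
\frac d{dt}\Big(E+\int\psi\rho U\Big)\le C_1\kappa_1E+C\e,\qquad\int\psi\rho U=O(\e).\qedhere
\]
\end{proof}

\section{Slabs without dissipation}\label{slabs}
A layer whose enthalpy fails to decay will, after rescaling, produce an object of the following kind.

\begin{definition}\label{slabseq}
A \emph{slab sequence} with pressures $P_\pm>0$ consists of functions $f^n=\frac1{2\e_n}\mathbf 1_{\{z_n<v<w_n\}}$, where $\e_n\to\e_*\in[0,\infty)$. They are defined on time intervals that exhaust $\R$. Each has bounded support in $v$, vanishes outside Lipschitz curves $h^n_-<h^n_+$, and solves (omitting $n$)
\begin{equation}\label{slabeq}
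f_t+vf_x=-\partial_v^2\fm+\sum_\pm\delta_{x=h_\pm}\big(j_\pm\delta_{v=\dot h_\pm}\pm\partial_v\pi_\pm\big),\qquad\fm,\,j_\pm,\,\pi_\pm\ge0.
\end{equation}
On bounded time intervals we require that the mass tends to $1$, that $h_\pm$ and $\iint v^2f$ are uniformly bounded, that $\|\fm\|\to0$, and that
\[
j_\pm(1+\dot h_\pm^2)\to0,\qquad\int\pi_\pm\,dv-P_\pm\to0,\qquad\int v\pi_\pm\,dv-P_\pm\dot h_\pm\to0\quad\text{in }L^1(dt).
\]
\end{definition}
Let $\Sigma_n$ be the image of $\rho_np_n\,dx\,dt$ under $(x,t)\mapsto(x,t,z_n,w_n)$.

\begin{lem}\label{compact}
Along a subsequence the following holds on bounded time intervals. The $h^n_\pm$ converge uniformly to absolutely continuous curves $h_\pm$. The $f^n(t)$ converge narrowly and with second moments, uniformly in $t$, to a continuous family of measures $f(t)$. The $\Sigma_n$ converge narrowly to a finite measure $\Sigma$. Moreover,
\begin{equation}\label{limit}
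f_t+vf_x=\partial_v\big(\delta_{x=h_+}\pi_+-\delta_{x=h_-}\pi_-\big),\qquad\int(1,v)\,\pi_\pm(t,dv)=P_\pm(1,\dot h_\pm).
\end{equation}
\end{lem}
\begin{proof}
Fix a bounded time interval, omit $n$, and let $N=\sum_\pm\iint|v|\pi_\pm\,dv\,dt$. Apply \eqref{bony2} to the fields $Z_g$ restricted to this interval. The norms in \eqref{bony2} are bounded for $g=1$, $v$, $(\pm v)_+$, and are $O(1+N)$ for $g=(\pm v)_+^2$. By \eqref{wedge},
\begin{equation}\label{moments}
\iint\rho p\le C,\qquad\iint\rho p\,(|u|+c)^2\le C(1+N).
\end{equation}
The mass potential can be normalized so that $m=o(1)$ on $h_-$ and $m=1+o(1)$ on $h_+$. Test \eqref{slabeq} with $\phi(m)(\pm v-W)_+^2$, where $W\ge0$ and $\phi$ is $1$ near one end of $[0,1]$ and $0$ near the other. Since $|Z_g\cdot\nabla m|\le\rho p\sup_{[z,w]}|g'|$, we obtain
\begin{multline*}
\sum_\pm\int_{t_1}^{t_2}\!\!\int(|v|-W)_+\pi_\pm\\
\le C\sum_{i=1,2}\iint(|v|-W)_+^2f(t_i)+C\iint\rho p\,(|u|+c-W)_++o(1).
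\end{multline*}
For $W=0$ this gives $N\le C+C\sqrt{1+N}$, so $N$ is bounded. By \eqref{moments}, the $\Sigma_n$ are tight.

Testing with $xv|v|$ now bounds $\iiint|v|^3f$. Choose $t_1,t_2$ near the ends of the interval with $\iint|v|^3f(t_i)\le C$. The right side above is then at most $C/W+o(1)$. Hence $|v|$ is uniformly integrable for $\pi_\pm$, and the $\dot h_\pm$ are equi-integrable. Testing with $(|v|-W)_+^2$ shows that $v^2$ is uniformly integrable for $f(t)$, uniformly in $t$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

We call the limit a \emph{slab}, and $h_\pm$ its \emph{walls}. In $\Omega=\{h_-<x<h_+\}$ it solves $f_t+vf_x=0$. So there it is a superposition of \emph{chords}, that is, of maximal straight segments in $\Omega$. In a disc $B\Subset\Omega$ it is described by a measure $\nu$ on the plane of lines $x=b+vt$. Two chords \emph{cross} if they meet in $\Omega$ with different slopes.

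We first treat $\e_*=0$. Let $\cC$ be the image of $\nu\otimes\nu$ under the map that sends two lines crossing in $B$ to their common point and their slopes. We claim that
\begin{equation}\label{cross}
\cC=\tfrac34|v-v'|\,dv\,dv'\int_{z<w}c^{-4}\,\mathbf 1_{\{z<v,v'<w\}}\,\Sigma(dx\,dt\,dz\,dw).
\end{equation}
Indeed, apply \eqref{bony} to $\phi_iZ^n_{g_i}$, where $\phi_i\in C_c^\infty(B)$ and $g_1,g_2\in C_c^\infty(\R)$ have disjoint supports. Since $(2\e_n)^{-2}=\frac34c_n^{-4}\rho_np_n$, the left side converges to the corresponding integral of $\Sigma$. On the right side the terms containing $\operatorname{div}Z^n_{g_i}$ tend to zero. The others converge, because for almost every $t$ the limiting product measure does not charge $x=y$. In the limit, \eqref{bony} assigns to each pair of lines the value $\operatorname{sgn}(v-v')\phi_1\phi_2g_1g_2$ at their crossing. This proves \eqref{cross}.

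A \emph{fan} is a family of final segments of chords that has positive mass, issues from one point, and has a nonatomic distribution of slopes. An \emph{event} is a point $(x,t)$ where $f(t)$ has an atom in $x$ whose velocity distribution is not concentrated at a single value.

\begin{lem}\label{crossfan}
If $\e_*=0$ and $\cC\ne0$, there is a fan.
\end{lem}
\begin{proof}
\emph{Step 1.} Given $z_*<w_*$, let
\[
A=\{|z-z_*|+|w-w_*|<\vartheta\},\qquad I=\{c\ge\vartheta\}\setminus A.
\]
We show that, for some small $\vartheta>0$ and all open squares $R\Subset\Omega$,
\begin{equation}\label{iso}
\Sigma(R\times A)\le C\,\Sigma(\overline R\times I).
\end{equation}
Let $A_n,I_n\subset R$ be the sets where $(z_n,w_n)$ lies in $A$ and $I$. If $\vartheta$ is small, every square $R'$ of side $r$ in which $A_n$ has density between $\frac18$ and $\frac12$ satisfies
\[
|I_n\cap R'|\ge\vartheta r^2\qquad\text{or}\qquad\e_n\fm_n(R'\times\R)\ge\vartheta r.
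\]
Otherwise, let $\vartheta\to0$ and rescale such squares to unit size. By compactness the functions $2\e_nf^n$ converge to a solution of free transport of the form $\mathbf 1_Y(x,t)\mathbf 1_{(z_*,w_*)}(v)$ with $\frac18\le|Y|\le\frac12$. But $Y$ is then invariant in an open set of directions, which is impossible.

By \eqref{moments}, $|A_n|=O(\e_n^2)\to0$. Cover $A_n$ by the maximal dyadic subsquares of $R$ in which it has density above $\frac18$. Summation gives $|A_n|\le\vartheta^{-1}|I_n|+\vartheta^{-2}\e_n^2\|\fm_n\|^2$. Dividing by $\e_n^2$ proves \eqref{iso}.

\emph{Step 2.} The measure $\nu$ is singular. If not, there is a point at which $f$, $\cC$ and $\Sigma$ can be differentiated with respect to $dx\,dt$, and the density $\omega(dv)$ of $f$ is not concentrated at one value. Let $\Sigma'$ be the density of $\Sigma$ there. Blowing up \eqref{cross} gives
\[
\omega\otimes\omega=\tfrac34\int_{z<w}c^{-4}\,\mathbf 1_{(z,w)}\otimes\mathbf 1_{(z,w)}\,d\Sigma'\qquad\text{on }v\ne v'.
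\]
Thus $\omega$ has no atoms, and the identity holds on $\R^2$. Testing with $g\otimes g$, where $\int g\,d\omega=0$, shows that $\mathbf 1_{(z,w)}$ is proportional to $\omega$ for $\Sigma'$-almost all $z<w$. So on $\{c>0\}$ the measure $\Sigma'$ is a nonzero point mass at some $(z_*,w_*)$. This contradicts \eqref{iso} on small squares.

\emph{Step 3.} Since $\cC\ne0$, there are small open sets $N_1,N_2$ of lines, of positive $\nu$-measure, such that every line of $N_1$ crosses every line of $N_2$ in $B$. By \eqref{cross}, $\nu$ has no atoms in $N_1$. Choose $\ell,\ell'\in N_1$ and $\ell_2\in N_2$ according to $\nu$, and $r,r'$ uniformly in $[\frac13,\frac23]$, all independently.

By \eqref{cross}, the line $\ell_3=(1-r)\ell+r\ell_2$ has a law that is absolutely continuous with respect to $\nu$. It is independent of $\ell'$ and crosses it in $B$, if $N_1,N_2$ are small. So the law of $(1-r')\ell_3+r'\ell'$ is also absolutely continuous with respect to $\nu$. If $\ell,\ell',\ell_2$ were affinely independent with positive probability, this law would not be singular, contrary to Step 2. Hence, for some $\ell,\ell_2$, almost every $\ell'\in N_1$ passes through their common point. These lines form a fan.
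\end{proof}

\begin{lem}\label{events}
There are at most countably many events, and each emits a fan.
\end{lem}
\begin{proof}
Let $\omega$ be the velocity distribution of the atom at an event, placed at $(0,0)$. The scaling $f^n\mapsto rf^n(rx,rt,v)$ preserves the form of $f^n$ and the measure $\rho p\,dx\,dt$. Let $n\to\infty$ and then $r\to0$. The limit consists of lines through the origin with slopes distributed by $\omega$, and $\operatorname{div}Z_g\to0$ locally as measures for $g\in C_c^\infty$. The proof of \eqref{cross} gives
\[
\omega\otimes\omega=\tfrac34|v-v'|\int c^{-4}\mathbf 1_{\{z<v,v'<w\}}\,\Sigma(\{(0,0)\}\times dz\,dw)\qquad\text{on }v\ne v'.
\]
So $\Sigma$ charges the point, which proves countability, and $\omega$ is absolutely continuous.

Take $\inf\operatorname{supp}\omega<v_1<v_2<\sup\operatorname{supp}\omega$ with $\omega((v_1,v_2))>0$. By the blow-up, the cone $v_1t<x<v_2t$, $0<t<\tau$, lies in $\Omega$ for small $\tau$. Transport $f(r)$ freely within this cone and let $r\to0$. It follows that $f$ dominates the fan with slopes $\omega|_{(v_1,v_2)}$.
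\end{proof}

Call a chord \emph{free after $t_1$} if only a null set of chords crosses it after $t_1$.

\begin{lem}\label{free}
Consider the chords that are present at time $t_2>t_1$ and are free after $t_1$. Almost every one of them ends at an event.
\end{lem}
\begin{proof}
Take $t_2=0$ and let $x=Y+Vt$ be such a chord. The gas to its left solves \eqref{limit} with the left source only. Let $m,b,q,e$ be its mass, first moment, momentum and kinetic energy at time $0$, and write $P=P_-$. At time $t$ these quantities are
\[
m,\qquad b+qt+\tfrac12Pt^2,\qquad q+Pt,\qquad e+P(h_-(t)-h_-(0)).
\]
In particular $m>0$. The function $m(Y+Vt)-b-qt-\frac12Pt^2$ is nonnegative and strictly concave, so the chord ends at a finite time $T$. By symmetry we consider chords that end on the left wall. Then this function vanishes at $T$ with negative derivative. All the gas on the left arrives at the point $Y+VT=h_-(T)$ with mean velocity
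\[
U=(q+PT)/m>V.
\]

Suppose that a set of such chords of positive mass ends at points that are not events. No single one of them has positive mass, since $U\ne V$. A free chord is the only one through its position at time $0$, up to a null set, and the slopes of nearby chords are close to its own. So these chords correspond to a set of mass labels $m$ of positive measure. Regard $b,q,e$ as absolutely continuous functions of the label. Almost everywhere on that set their derivatives are $Y$, $V$, $\frac12V^2$.

Since the endpoint is not an event, $e+P(Y+VT-h_-(0))=\frac12mU^2$. Multiplying by $m$ and inserting the first moment, we see that $T$ drops out:
\[
m\big(e-Ph_-(0)\big)+Pb-\tfrac12q^2=0.
\]
The derivative of the left side must vanish almost everywhere on the set. But it equals
\[
e-Ph_-(0)+\tfrac12mV^2+PY-qV=\tfrac12m(U-V)^2>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{cold}
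A slab with $\e_*=0$ is a single particle: $h_-=h_+=:h$ and $f(t)=\delta_{(h(t),\dot h(t))}$.
\end{theorem}
\begin{proof}
Suppose there is a fan. Beyond its vertex the slope is a function of $(x,t)$, and by \eqref{cross} the measure $\cC$ does not charge the graph of a function. So almost all its chords are free after the vertex. By Lemma \ref{free} they end at events. They have distinct endpoints, and this contradicts the countability of events.

Thus there is no fan. By Lemmas \ref{crossfan} and \ref{events}, there is no event and almost all chords are free. By Lemma \ref{free}, $\Omega$ carries no mass.

On a maximal time interval with $h_-<h_+$, the gas would consist of two atoms on the walls, with constant masses $m_\pm$ and $m_\pm\ddot h_\pm=\mp P_\pm$. They would meet with different velocities, which is an event. Hence $h_-=h_+$. Since there are no events, the velocity is single valued.
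\end{proof}

For $\e_*>0$ the slab carries sound waves. With equal pressures they cannot avoid breaking.

\begin{theorem}\label{acoustic}
In a slab with $\e_*>0$, $P_-=P_+=P$, and with walls and energy bounded on $\R$, the gas is at rest and $p=P$.
\end{theorem}
\begin{proof}
Change units so that $\e_*=1$ and $3P=1$, and let $M$ be the total mass. By compactness, $f=\frac12\mathbf 1_{\{z<v<w\}}$ almost everywhere. By \eqref{limit}, the function
\[
\mu(x,t)=-\tfrac12Pt^2-\int(x-y)_+\rho(y,t)\,dy
\]
is concave on $\R^2$. It equals $-\frac12Pt^2+O(1)$ in $\Omega$, and $m=-\mu_x$ is continuous.

We have $0<m<M$ in $\Omega$. Indeed, suppose there is no mass in $(h_-(t_0),x_1)$ at time $t_0$. Take a smooth convex $\Psi\ge0$ that vanishes for $x\ge x_1$ and has slope $-1$ near $h_-(t_0)$. Then $\int\Psi\rho\ge0$ vanishes at $t_0$, where its second derivative is $-P$. This is absurd.

\emph{Step 1: convexity.} Let $\cS$ be the support of $f$ in $\Omega\times\R$. It is a union of chords. Locally, $2f$ is the indicator function of a set $\mathcal A$ of lines. For almost every two crossing lines of $\mathcal A$, almost every convex combination is in $\mathcal A$. By continuity of translations and dilations in $L^1$, we get
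\begin{equation}\label{convex}
(1-r)\ell+r(\mathcal A\cap N)\subset\mathcal A\quad\text{up to a null set}
\end{equation}
for every line $\ell$ of $\cS$, every $r\in(0,1)$, and every small open set $N$ of lines that cross $\ell$.

So the fibers of $\cS$ over points of $\Omega$ are intervals. They are locally bounded. For a line of $\cS$ with very large slope $v$ through a compact subset of $\Omega$ crosses, within time $O(1/|v|)$, a part of $\mathcal A$ of fixed area and bounded slopes. By \eqref{convex} with $r=\frac12$, the energy would be at least $c_0v^2$.

\emph{Step 2: no fiber is empty.} Otherwise $\mu$ equals an affine function on an open subset of $\Omega$. Their contact set $K$ is convex. It lies in $\Omega$ because $m$ is constant on it, and it is compact by the growth of $\mu$. Each boundary point of $K$ has a nonempty fiber. The lines in these fibers avoid the interior of $K$, so they are supporting lines, and their slopes are bounded. Hence the latest point of $K$ is a corner, and its fiber contains both one-sided tangents. It then also contains lines that enter the interior of $K$, a contradiction.

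\emph{Step 3: regularity.} Write the fibers as $[\hat z,\hat w]$. We claim that $\hat w$ is constant along a chord whose slope equals $\hat w$ at one of its points. If not, there are arbitrarily close points on the chord where $\hat w$ equals and exceeds the slope. By translation, Galilean transformation and $(x,t)\mapsto(-x,-t)$, we may assume that the chord is $x=0$ and $\hat w(0,0)=0<\hat w(0,\tau)$, with $\tau>0$ as small as we wish.

Describe lines by $(x,v)$ at time $0$. Then $\ell=(-\tau v_1,v_1)\in\cS$ for some $v_1>0$. For a fixed small $d$, the part of $\cS$ over $0\le x\le d$ is connected, being compact with nonempty intervals as fibers. On it, $x+\tau v$ is nonpositive at $x=0$ and positive at $x=d$. So it contains a line $\ell'$ with $x>0$ on which $x+\tau v$ is positive and arbitrarily small. The lines $\ell,\ell'$ cross near $(0,\tau)$, so the segment between them lies in $\cS$. This segment passes over $x=0$ with $v>0$, a contradiction.

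Thus $\Omega$ is foliated by chords of slope $\hat w$, and likewise by chords of slope $\hat z$. Both functions are therefore locally Lipschitz solutions of the Burgers equation. If $\hat z=\hat w$ somewhere, then $\nabla\mu$ is constant along that chord. The chord never reaches a wall, contrary to the growth of $\mu$. So $\hat z<\hat w$. By \eqref{convex}, every line with slope in $(\hat z,\hat w)$ is a density point of $\mathcal A$, being the midpoint of a nearby density point and a line of $\cS$ that crosses it. Hence $(z,w)=(\hat z,\hat w)$.

\emph{Step 4: the walls.} Along a $w$-chord $dm/dt=c^2>0$. So it can start only on the left wall and end only on the right one. The reverse holds for $z$-chords.

On a bounded time interval, the chords through the curve $m=M/2$ extend for some time $\tau>0$ in both directions. Chords of one family do not cross. So $x+\tau w$ and $x-\tau z$ are increasing in $x$ to the left of that curve. It follows that $z,w$ are bounded there and have limits at the left wall. The right wall is symmetric.

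Conservation of mass and momentum in \eqref{limit} now gives $u=\dot h_\pm$ and $p=P$ on the walls, that is,
\begin{equation}\label{wall}
w=\dot h_\pm+1,\qquad z=\dot h_\pm-1\qquad\text{for almost all }t.
\end{equation}
All chords are finite. For instance, a $w$-chord that is infinite forward in time has slope $0$. So do all $w$-chords to its left, and then $\dot h_-=-1$ for all large $t$, which is impossible.

\emph{Step 5: reflections.} The forms
\[
e^w\big(dx-(w-1)\,dt\big),\qquad e^{-z}\big(dx-(z+1)\,dt\big)
\]
are closed, and by \eqref{wall} their potentials are constant on each wall. On the respective chords they reduce to $e^w\,dt$ and $-e^{-z}\,dt$. Hence there are constants $A_1,A_2>0$ such that a $w$-chord of slope $U+1$ lasts for time $A_1e^{-U}$, and a $z$-chord of slope $U-1$ for time $A_2e^{U}$. The potentials also show that the endpoints of a chord depend continuously on its crossing with $m=M/2$, and that they cover the walls.

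As we run through the $w$-chords in order, the pair (starting time, slope minus $1$) traces an injective continuous curve with nondecreasing first coordinate. By \eqref{wall} this is the graph of a regulated representative of $\dot h_-$, with its jumps filled in by vertical segments. The same curve is traced by the pair (final time, slope plus $1$) of the $z$-chords. The analogous statement holds on the right wall.

So the chords continue each other by reflection. The round trip is an order preserving bijection of the filled graph, of the form
\[
(t,U)\mapsto(t+\tau(U),U),\qquad\tau(U)=A_1e^{-U}+A_2e^U.
\]
All its positive and negative iterates preserve order, so $\tau$ is constant on the range of $U$. This range is an interval and $\tau$ is strictly convex. Hence $U$ is constant, and it is zero because the walls are bounded. Thus $w=1$ and $z=-1$.
\end{proof}

\section{Relaxation and collision of layers}\label{collisions}
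We return to a family of entropy solutions with $\e\to0$.

\begin{lem}\label{relax}
Let $t_\e$ tend to the final time of an arc. Suppose that, for each $t_1$ after its starting time, the arc carries layers on $[t_1,t_\e)$ with $\sup H\to0$. Then $H=O(\e^{2/3})$ on each such interval. If the arc starts at a birth or has a point with $\ddot\xi=0$, then $E(t_\e-)=o(\e^{2/3})$.
\end{lem}
\begin{proof}
Call a slab \emph{normalized} if, with $G=P_--P_+$, we have $h_-\le\frac12Gt^2\le h_+$ and
\[
\tfrac12\iint(v-Gt)^2f(t)+P_-\big(\tfrac12Gt^2-h_-\big)+P_+\big(h_+-\tfrac12Gt^2\big)=1\qquad\text{for all }t.
\]
Let $H_0^*$ be the value of $H_0$ for unit mass, $\e=\e_*$ and these pressures. By a diagonal argument, the set of parameters $(\e_*,P_-,P_+)$ of normalized slabs is closed when $P_\pm$ range over a compact subset of $(0,\infty)$. By Theorem \ref{cold} it does not meet $\e_*=0$. By Theorem \ref{acoustic}, $H_0^*=1$ if $P_-=P_+$. Hence $H_0^*\ge1/A$, where $A$ depends only on the bounds for $P_\pm$. We can take $A$ close to $1$ if $|P_--P_+|$ is small.

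Fix a compact time interval after the start of the arc, the constant $A$ for the pressures that occur in it, and $A'>A$. We claim that there is $N$ such that, for small $\e$,
\begin{equation}\label{decay}
H(t)\ge A'H_0(t)\quad\Longrightarrow\quad H\big(t+N\sqrt{H(t)}\big)\le(1-1/N)H(t),
\end{equation}
whenever both times lie in the interval and precede $t_\e$.

If not, there are counterexamples with $N\to\infty$ and $N\sqrt H\to0$. Let $t_*$ be the midpoint of the time window and $H_*=H(t_*)$. By Lemma \ref{enthalpy}, $\dot H\le-D-c_0(s_-^2+s_+^2)+CH$. So on the window $H/H_*\to1$ uniformly, and the integrals of $D$ and $s_\pm^2$ are $o(H_*)$.

Pass to the inertial frame tangent to the arc at $t_*$. Take $M$, $H_*$ and $\sqrt{MH_*}$ as units of mass, length and time. Then the unit of velocity is $\lambda=\sqrt{H_*/M}\to0$, pressures are unchanged, and $\e$ becomes $\e\lambda^{-3}$, which is bounded. In the new variables, on bounded time intervals, Lemma \ref{flux} gives \eqref{slabeq} with
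\[
j_\pm=O(\lambda),\qquad\int\pi_\pm-P_\pm=O\big(\lambda(1+|\dot h_\pm|)\big),\qquad\int(v-\dot h_\pm)\pi_\pm=O(\lambda).
\]
Also $\|\fm\|\to0$ and $\lambda\int\dot h_\pm^2\,dt\to0$. So we have a slab sequence. By Lemmas \ref{enthalpy} and \ref{compact} its limit is normalized, and it has $H_0^*\le1/A'$. This contradiction proves \eqref{decay}.

Iterating \eqref{decay} shows that $H\ge A'H_0$ cannot persist for a time longer than $C\sqrt{\sup H}=o(1)$. Since $\dot H\le CH$, we conclude that
\begin{equation}\label{AH}
H\le(A+o(1))H_0
\end{equation}
uniformly away from the left end of the interval. This gives the first assertion.

Suppose $\ddot\xi=0$ at some point of the arc. At interior times $t$ close to it, \eqref{AH} holds with $A$ arbitrarily close to $1$. By Lemma \ref{hydro}, $\limsup\e^{-2/3}E$ is then arbitrarily small at $t$, and hence at $t_\e-$.

Suppose instead that the arc is born at $t_0$. By Lemma \ref{birth}, $A$ and $C_1$ can be chosen uniformly near the birth. Thus $\limsup\e^{-2/3}E(t)\le CM(t)\le C\sqrt{t-t_0}$. The exponential factor in Lemma \ref{hydro} is $(t-t_0)^{-o(1)}$. Let $t\searrow t_0$.
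\end{proof}

Now let two arcs with masses $M_\pm$ and velocities $V_->V_+$ collide at time $t_c$. Let $t_\e$ be the first time at which the facing fronts of their layers meet, and let $h_-,h_+$ now denote the two outer fronts. If both layers have $H=O(\e^{2/3})$, then $t_\e=t_c+O(\e^{2/3})$.

\begin{lem}\label{merge}
Suppose that both layers have $H=O(\e^{2/3})$ and $E=o(\e^{2/3})$ at $t_\e-$, and that the solution remains classical outside $h_\pm$. Then, for a sufficiently large constant $T_1$, the region between $h_-$ and $h_+$ at time $t_\e+T_1\e^{2/3}$ is a layer of the outgoing arc with $H=o(1)$.
\end{lem}
\begin{proof}
Move the origin to the meeting point and take $\e^{2/3}$ as the unit of length and time. Masses, velocities and energies are unchanged, and $\e$ becomes $\delta=\e^{1/3}$. We work on a bounded time interval and let the potentials vanish at the new origin. All fluxes through $h_\pm$ are now $O(\delta^2)$.

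\emph{Step 1: the limit problem.} Since $E=o(\delta^2)$, the gas between $h_\pm$ at time $0$ converges to two adjacent blocks with velocities $V_\pm$. At mass distance $n$ from the origin their densities are $r_\pm(n)=(3\tilde p)^{1/3}$. These functions are smooth and positive up to $n=M_\pm$. We set $r_\pm(n)=0$ for $n\ge M_\pm$.

Let $F$ denote the potential \eqref{F} of these data. Their sticky solution has one delta shock $\zeta(t)$. With $a_\pm=V_\pm-\dot\zeta$, the masses $\bar n_\pm$ that it has absorbed satisfy
\[
\dot{\bar n}_\pm=r_\pm(\bar n_\pm)|a_\pm|,\qquad a_-\bar n_-+a_+\bar n_+=0.
\]
The curve $\zeta$ is smooth at $t=0$, as one sees by taking square roots in the equality of the two minima of $F$. So $\dot\zeta$ is Lipschitz, and $|a_\pm|\ge2\vartheta$ for some $\vartheta>0$. After a finite time both blocks are absorbed, and $\dot\zeta$ equals the initial velocity of the outgoing arc.

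\emph{Step 2: inner fronts.} Start from the origin a left front $\hat h_-$ with cap $V_--\vartheta$ and a right front $\hat h_+$ with cap $V_++\vartheta$. When $\hat h_\pm$ meets $h_\pm$, at a time $T_\pm$, continue it by $h_\pm$. Let $n_\pm$ be the mass that has crossed $\hat h_\pm$. We discuss the left side.

Integrate \eqref{eta} for the left arc over the region between $h_-$ and $\hat h_-$. The source term contributes $O(\delta^4)$, and the inflow at $h_-$ is bounded by \eqref{inflow}. Hence the outflow
\[
\Theta=\tfrac12\int(v-\dot{\hat h}_-)\,\big|(v-\tilde z)(v-\tilde w)\big|\,|f^l-\tilde f|\,dv
\]
has time integral $o(\delta^2)$ up to $T_-$. Its integrand is nonnegative, and $v-\dot{\hat h}_-\ge\vartheta/2$ for $v$ near $V_-$. Recall that $f^l$ is supported on an interval. It follows that, outside an exceptional set of times of measure $o(1)$, we have $z^l=\tilde z+o(\delta)$ and $w^l=\tilde w+o(\delta)$. Splitting the flux at $|v-V_-|=C\delta$ gives $\dot n_-\le C+C\Theta/\delta^2$. So only mass $o(1)$ crosses at exceptional times. Consequently,
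\begin{equation}\label{n}
\dot n_-=r_-(n_-)(V_--\dot{\hat h}_-)+o(1)\quad\text{in }L^1,
\end{equation}
and the momentum that has crossed is $V_-n_-+o(1)$. Before $T_-$ we have $\dot n_-\ge c_0\vartheta$ at nonexceptional times. So $T_-$ is bounded, and $n_-(T_-)=M_-+o(1)$. Since $m$ increases in $x$, we have $\hat h_-<\hat h_+$ as soon as $n_-+n_+>0$, that is, after time $o(1)$.

Put $N_\pm=n_\pm-\bar n_\pm$. We claim that
\begin{equation}\label{N}
N_\pm\ge-o(1).
\end{equation}
This is clear after $T_\pm$. For $t<T_-$, let $y(t)\le0$ be the point of the limit data at mass distance $n_-(t)$. By \eqref{n}, $\hat h_-=y+tV_-+o(1)$. Along $\hat h_-$ we have $m=-n_-$ and $q=-V_-n_-+o(1)$. Integration gives $\mu(\hat h_-,t)=F(y,\hat h_-,t)+o(1)$. By concavity, $\mu\le\min F+o(1)$. So every limit of $y(t)$ is a minimizer of $F(\cdot,x,t)$ for some $x$. It cannot lie inside the interval absorbed by $\zeta$, and this proves \eqref{N}.

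\emph{Step 3: energy.} Let $\hat K=\frac12\iint(v-\dot\zeta)^2f$, taken between $\hat h_-$ and $\hat h_+$. The momentum of this gas relative to $\dot\zeta$ is $a_-N_-+a_+N_++o(1)$. Put $s=\dot{\hat h}_--\dot\zeta$ and $r=r_-(n_-)$. Up to $o(1)$ in $L^1$, the inflow of $\hat K$ at $\hat h_-$ is at most
\[
ra_-^2s=-a_-^2(\dot n_--ra_-).
\]
At nonexceptional times with a jump, this follows from Lemma \ref{flux} and \eqref{cubic}. Without a jump, Lemma \ref{front} gives $s=a_--\vartheta\ge\vartheta$, while the inflow is $\frac12r\vartheta a_-^2+o(1)$. At exceptional times the inflow is at most $C\dot n_-$, by the energy inequality on the curve. After $T_-$ both sides are negligible.

Thus $\hat H=\hat K+\sum_\pm a_\pm^2N_\pm$ satisfies, up to $o(1)$ in $L^1$,
\[
\frac{d\hat H}{dt}\le C\sum_\pm|N_\pm|+\sum_\pm|a_\pm|^3\big(r_\pm(n_\pm)-r_\pm(\bar n_\pm)\big).
\]
The last differences are at most $C|N_\pm|$, unless $n_\pm<M_\pm=\bar n_\pm$. By \eqref{n} and \eqref{N}, that happens only for time $o(1)$. Now \eqref{N} and Gronwall's inequality give $\hat K=o(1)$. Choose $T_1$ so large that $T_1>T_\pm$, that $\zeta$ has absorbed both blocks, and that $t_\e+T_1\e^{2/3}>t_c$. In the original variables the width is $O(\e^{2/3})$, so $H=o(1)$.
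\end{proof}

\section{Convergence to the sticky solution}\label{convergence}
\begin{theorem}\label{main}
Let the data be balanced on $[0,T]$, and for each $\e$ let $(\rho^\e,u^\e)$ be any entropy solution of \eqref{euler}. Then $\mu^\e\to\bar\mu$ locally uniformly on $\R\times[0,T]$. For every $t\le T$,
\[
\rho^\e(t)\rightharpoonup\bar\rho(t),\qquad(\rho^\e u^\e)(t)\rightharpoonup(\bar\rho\bar u)(t)
\]
as measures. On each compact time interval without births or collisions, the solution is classical outside a $C\e^{2/3}$-neighborhood of the delta shocks, and differs there from $(\bar\rho,\bar u)$ by $O(\e^2)$.
\end{theorem}
\begin{proof}
For each birth $(x_0,t_0)$ and a small $\tau>0$, remove the triangle
\[
|x-x_0|\le V_0(t-t_0+\tau),\qquad t\le t_0+\tau.
\]
Start a left and a right front from its upper corners, with caps given by the adjacent classical solutions. Near a collision, stop the two facing fronts when they meet and continue the outer ones. As long as the fronts stay in the neighborhoods where these classical solutions are defined, Lemma \ref{classical} shows that the solution is classical outside the triangles and fronts. So the fronts bound layers. We show that $H\to0$, proceeding through the finitely many births and collisions in order of time. By Lemma \ref{enthalpy}, this also keeps the fronts in those neighborhoods.

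Consider a birth. At time $t_0-\tau$, the gas within distance $4V_0\tau$ of $x_0$ has mass $O(\tau^{1/3})$. Its velocities differ from the initial velocity of the arc by $O(\tau^{1/3})+o(1)$. The energy inequality gives $H(t_0+\tau)\le C\tau+o(1)$. By Lemmas \ref{enthalpy} and \ref{birth},
\[
\limsup_{\e\to0}\,\sup H\le C\sqrt\tau
\]
along the arc, with $C$ independent of $\tau$. If $\tau=\tau(\e)$ tends to zero slowly enough, then $H\to0$.

Consider a collision, and assume that $H\to0$ on both incoming arcs. Then $t_\e\to t_c$. Each incoming arc starts at a birth or has a point with $\ddot\xi=0$. By Lemma \ref{relax}, the hypotheses of Lemma \ref{merge} hold. So the outgoing layer starts with $H=o(1)$, and by \eqref{H} this persists along its arc.

This completes the induction. Off the arcs the solution and its potentials are eventually the classical ones, so $\mu^\e,m^\e,q^\e$ converge there. Since $m^\e,q^\e$ are locally uniformly bounded, the convergence statements follow. The bound on the thickness comes from Lemmas \ref{enthalpy} and \ref{relax}.
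\end{proof}

\begin{lem}\label{dense}
Fix $T$ and a smooth $\rho_0>0$. The velocities that are regular on $[0,T]$ are open and dense in $C^\infty$. Those that are balanced on $[0,T]$ contain a $C^\infty$-open set which is dense in the uniform norm.
\end{lem}
\begin{proof}
The first statement is the usual genericity argument, cf.\ \cite{Sch}. Distinct minimizers are distinct modulo $1$, since each solves $y+tu_0(y)=x$. For $t>0$, periodic perturbations of $\int_0^y\rho_0u_0$ therefore change the jets of $F$ at these points independently. There are three ways in which regularity can fail. Four minimizers impose seven equations on six unknowns. A degenerate minimizer together with another one imposes five equations on four unknowns. A degenerate minimizer with $u_0'''=0$ imposes four equations on three unknowns. The multijet transversality theorem \cite{GG} excludes all three on a dense set. Openness, and the stability of births and collisions, follow from compactness and the implicit function theorem.

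Now let $u_0$ be regular. Suppose $P_--P_+$ does not change sign on an arc joining two collisions, say $P_-\ge P_+$. Pick an interior point of the arc, with left minimizer $y_1$. The point $y_1$ is a minimizer only along its characteristic up to that point, so it takes part in no birth or collision. Let $\beta\ge0$ be a bump function with integral $1$ and $\beta(0)>0$. Add to $u_0$ a periodic function of size $O(\sigma)$ whose derivative on one period is
\[
\sigma^{-1}\beta\big((y-y_1)/\sigma^2\big)-\sigma .
\]
Away from $y_1$, this changes $F$ by $O(\sigma)$ in $C^\infty$. Near $y_1$ it preserves $1+tu_0'>0$ at the relevant times. So for small $\sigma$ the data stay regular, with the same pattern of arcs.

When the arc absorbs $y_1$, the density $\rho_0/(1+tu_0')$ on its left is $O(\sigma)$, so $P_-<P_+$. If $P_->P_+$ held at some other point, it still holds there. Otherwise we arrange this by a second perturbation, on the right. Then $\ddot\xi$ changes sign, which is a $C^\infty$-open condition. The finitely many arcs can be treated one after another.
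\end{proof}

\begin{theorem}\label{generic}
Let $\mathcal X$ be the space of continuous periodic data with $\rho_0>0$, with the uniform norm.
\begin{enumerate}
\item For each datum in a residual subset of $\mathcal X$ there is a sequence $\e_k\to0$ along which all entropy solutions satisfy
\[
(\rho,\ \rho u,\ \rho u^2+p)\rightharpoonup(\bar\rho,\ \bar\rho\bar u,\ \bar\rho\bar u^2)\qquad\text{as measures on }\R\times(0,\infty).
\]
\item Every datum in $\mathcal X$ is the uniform limit of smooth data $(\rho_0^\e,u_0^\e)$ all of whose entropy solutions converge in this sense, as $\e\to0$, to its sticky solution.
\end{enumerate}
\end{theorem}
\begin{proof}
For a given datum, let $d_{\e,N}$ be the supremum of $|\mu^\e-\bar\mu|$ over $[-N,N]\times[0,N]$ and over all entropy solutions. At fixed $\e$, entropy solutions with convergent data are precompact, and their limits are entropy solutions. So $d_{\e,N}$ is upper semicontinuous on $\mathcal X$. The set
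\[
\bigcup_{\e<1/N}\{d_{\e,N}<1/N\}
\]
is therefore open. By Theorem \ref{main} and Lemma \ref{dense} it is dense. On the intersection of these sets over $N$, $\mu^\e\to\bar\mu$ locally uniformly along a sequence. Taking second derivatives gives (1).

For (2), choose data that are balanced on $[0,N]$ and lie within $1/N$ of the given datum. Let $N=N(\e)$ tend to infinity slowly, and use that $\bar\mu$ depends continuously on the data.
\end{proof}

\section{Some explicit examples}\label{examples}
We conclude with exact slabs that show the role of the balance condition. Take $\e=1$, unit mass, and $G=P_--P_+>0$, and put $c_\pm=(3P_\pm)^{1/3}$. In the mass coordinate, \eqref{euler} reads $c_t+c^2u_m=0$, $u_t+c^2c_m=0$. Exchanging dependent and independent variables gives the linear system
\[
m_u+c^2t_c=0,\qquad m_c+c^2t_u=0.
\]
The walls become the fixed lines $c=c_\pm$, as in the treatment of waves on a beach by Carrier and Greenspan \cite{CG}.

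The first example is
\[
m=\frac{c_-^3-c^3}{3G},\qquad t=\frac uG.
\]
This slab accelerates rigidly and its pressure is affine in $m$. It is the hydrostatic state of Section \ref{layers}.

For the second example, let $\varphi\ne0$ and $k>0$ solve the eigenvalue problem
\[
(c^{-2}\varphi')'+k^2c^{-2}\varphi=0,\qquad\varphi(c_\pm)=0.
\]
Then
\[
m=\frac{c_-^3-c^3}{3G}+\alpha\varphi(c)\cos ku,\qquad t=\frac uG-\frac{\alpha\varphi'(c)}{kc^2}\sin ku
\]
is another solution. For small $\alpha$, the map $(u,c)\mapsto(m,t)$ is a diffeomorphism from $\R\times[c_+,c_-]$ onto $[0,1]\times\R$. We obtain a smooth slab under constant pressures that oscillates forever without forming a shock.

So Theorem \ref{acoustic} fails whenever $P_-\ne P_+$. A delta shock that is created in a collision, and whose acceleration never vanishes, may still oscillate when it meets the next one. Lemma \ref{relax} bounds its thickness in this case too. Whether that next collision is always sticky remains open.

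\end{document}
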